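# Galois scaffolds for extraspecial extensions from Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keating and Schwartz constructed totally ramified extensions of local fields that have extraspecial Galois group and a Galois scaffold of explicit precision. We give a short, self-contained proof of their theorem, with the same precision and slightly weaker hypotheses. The Galois group acts on a single generator approximately by translations, and the scaffold consists of the Taylor coefficients of this action. The applications to associated orders also follow directly.

## 1. Statement and background

Let $K$ be a complete discretely valued field with perfect residue field of characteristic $p>2$. Let $\pi$ be a uniformizer, let $v$ be the valuation on $\overline K$ with $v(\pi)=1$, and put $e=v(p)$. We allow characteristic $p$, where $e=\infty$.

Let $L/K$ be a totally ramified Galois extension of degree $q=p^N$ with group $G$. Write $v_L=qv$, and let $\mathfrak M$ be the maximal ideal of $\mathcal O_L$. Suppose the lower ramification numbers $b_1\le\dots\le b_N$ are prime to $p$. Write $s_{(j)}$ for the base-$p$ digits of $s$. For $t\in\mathbb Z$, let $\mathfrak a(t)$ be the unique integer $s\in[0,q)$ with $t\equiv-\sum_i s_{(N-i)}p^{N-i}b_i \pmod q$.

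A *Galois scaffold of precision* $\mathfrak c\ge1$ [BCE] consists of:

- elements $\lambda_t\in L$, for $t\in\mathbb Z$, with $v_L(\lambda_t)=t$ and $\lambda_{t+q}/\lambda_t\in K$;
- elements $\Psi_1,\dots,\Psi_N\in K[G]$ with $\Psi_i1=0$ and the following property. Put $t'=t+p^{N-i}b_i$. Modulo $\lambda_{t'}\mathfrak M^{\mathfrak c}$, the element $\Psi_i\lambda_t$ is an $\mathcal O_K^\times$-multiple of $\lambda_{t'}$ if $\mathfrak a(t)_{(N-i)}\ne0$, and is $0$ otherwise.

### The theorems

Fix $n\ge1$ and $\theta\in\{0,1\}$, and put $N=2n+1$ and $q=p^N$. Let $\Gamma_\theta$ be generated by $g_1,\dots,g_N$ subject to
$$g_1^p=g_N^\theta,\qquad g_i^p=1\ \ (i>1),\qquad [g_i,g_{n+i}]=g_N\ \ (1\le i\le n),$$
with all other pairs of generators commuting. These are the two extraspecial groups of order $q$, called $H(n)=\Gamma_0$ and $M(n)=\Gamma_1$ in [KS].

Choose $\kappa,\omega_1,\dots,\omega_N\in K^\times$, and put
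$$a_i=\kappa\,\omega_i^{p^{N-1}},\qquad u_i=-v(a_i),\qquad b_1=u_1,\qquad b_{i+1}-b_i=p^i(u_{i+1}-u_i).$$
Let $\wp(x)=x^p-x$, let $D(x,y)=(x^p+y^p-(x+y)^p)/p\in\mathbb Z[x,y]$, and let
$$E(Y_1,\dots,Y_{2n})=\sum_{i=1}^n a_iY_{n+i}+\theta D(Y_1,a_1).$$
Define $L=K(\alpha_1,\dots,\alpha_N)$, where
$$\wp(\alpha_i)=a_i\quad(i<N),\qquad \wp(\alpha_N)=a_N+E(\alpha_1,\dots,\alpha_{2n}).\tag{1}$$
Finally, put
$$m=\max\Big\{\frac{u_n+u_{2n}}p,\ \theta u_1\Big\},\qquad m_0=\max\Big\{\frac{u_n}p,\ \theta\Big(1-\frac1p\Big)u_1\Big\},$$
$$\mathfrak c=b_N+q\min\{-m,\ e-u_N\}.$$

**Theorem 1.** *Assume the following.*

- **(H1)** *$0<u_1\le\dots\le u_{2n}$ and $p\nmid u_1$. For each $u$, the $a_i$ with $i\le 2n$ and $u_i=u$ are $\mathbb F_p$-independent in $\pi^{-u}\mathcal O_K/\pi^{1-u}\mathcal O_K$.*
- **(H2)** $\mathfrak c>0$.
- **(H3)** $(1-1/p)u_N+m_0<e$.

*Then $L/K$ is a totally ramified Galois extension with group $G\cong\Gamma_\theta$, lower ramification numbers $b_i$, and upper ramification numbers $u_i$. It has a Galois scaffold of precision $\mathfrak c$.*

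**Theorem 2.** *In this situation, let $\mathfrak A=\{\gamma\in K[G]:\gamma\mathcal O_L\subset\mathcal O_L\}$, and let $r$ be the least nonnegative residue of $u_1$ modulo $q$.*

*(a) If $\mathfrak c\ge r$ and $r\mid p^k-1$ for some $1\le k\le N$, then $\mathcal O_L$ is free over $\mathfrak A$.*

*(b) If $r=q-1$ and $\mathfrak c\ge q-1$, then $\mathfrak A$ is moreover a Hopf order. If also $\mathfrak c\ge2q-1$, then $\mathfrak A$ is a noncommutative local ring, so its only idempotents are $0$ and $1$.*

### Previous work

Theorem 1 contains the main results of Keating and Schwartz [KS, Theorems 9.2 and 9.4]. Their precision equals $\mathfrak c$, and their hypotheses imply ours:

- (H1) is part of their assumption that $a_1,\dots,a_{2n}$ are reduced Artin–Schreier constants.
- (H2) is the conjunction of their inequalities $u_N-b_N/q<e$, $\ p^{2n}(u_n+u_{2n})<b_N$ and, when $\theta=1$, $\ qu_1<b_N$.
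- (H3) follows from their inequalities $u_n/p+u_{2n}/p^2+(1-1/p)u_N<e$ and, when $\theta=1$, $\ (1-1/p+1/p^2)u_1+(1-1/p)u_N<e$.

Theorem 2 contains [KS, Theorem 10.1], where the Hopf property requires $\mathfrak c\ge 2q-1$. Scaffolds had earlier been constructed in characteristic $0$ for elementary abelian groups [BE] and for $C_{p^2}$ [KS22], and in characteristic $p$ for all $p$-groups [EK].

The proof in [KS] is the only earlier proof known to us. It finds the Galois group and the ramification numbers using MacKenzie–Whaples theory [MW], non-Galois ramification theory and auxiliary composita. The case $M(n)$ also needs results on $C_{p^2}$-extensions from [VZ, KS22]. It then applies the Byott–Elder criterion [BE, Theorem 2.10], which requires a generator for every layer of a tower. All but the last of these come from [BE, Lemma 3.8]. The applications use further theorems from [BCE] and [Bo02].

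### What is new

We use none of those results. Our proof treats both groups together and has three steps.

1. We prove a short scaffold criterion that needs only one generator $X$ (§2).
2. We compute $v(X)$ directly from (1), which gives the degree and total ramification (§3).
3. We solve (1) in a ring of functions with a weighted Gauss norm. This produces all the automorphisms at once, together with the estimate that the criterion requires (§§4–5).

Several ideas come from earlier work. The determinant defining $X$, and the use of repeated $p$th powers to find its valuation, come from [EK22, EK, KS]. The ring $R$ of §2 comes from Bondarko's study of $L\otimes_KL$ [Bo00, Bo02], and condition (3) below is a quantitative variant of his semistability. Keating [Ke] obtained scaffolds of precision $1$ from semistability, and remarked that his construction does not seem to retain higher precision. Higher derivations give scaffolds on inseparable extensions in [BCE, §5].

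Besides basic facts on local fields, we use only Nakayama's lemma, the contraction principle, Lucas's congruence $\binom js\equiv\prod_i\binom{j_{(i)}}{s_{(i)}}\pmod p$, and Moore's determinant identity, stated in §3.

We also use the following estimate repeatedly. If $n_j\in\mathbb Z$ and $v(f_j)\ge\rho$, then
$$v\Big(\big(\textstyle\sum n_jf_j\big)^{p^k}-\sum n_jf_j^{p^k}\Big)\ge e+p^k\rho.\tag{2}$$
Indeed, the difference is $p$ times an integral form of degree $p^k$ in the $f_j$.

## 2. Approximate translations give scaffolds

In this section $L/K$ is any totally ramified Galois extension of degree $q=p^N$, with group $G$. For $\sigma\ne1$, let $\iota(\sigma)=v_L(\sigma\pi_L/\pi_L-1)\ge1$ be its lower ramification number, where $\pi_L$ is a uniformizer of $L$.

Let $A$ be the algebra of functions $G\to L$, with $L$ embedded as the constants. For $y\in L$, let $\tilde y\in A$ be the function $\sigma\mapsto\sigma y$. Let $R$ be the $\mathcal O_L$-span of the functions $\tilde y/y$ for $y\in L^\times$. It is a ring of $\mathcal O_L$-valued functions.

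**Proposition 3.** *Let $X\in L^\times$, with $b=-v_L(X)$ prime to $p$. Let $\mu:G\to K$ satisfy $\mu(1)=0$, and let $\mathfrak c$ be an integer with $1\le\mathfrak c\le v_L(p)$. Suppose that*
$$\tilde X\equiv X+\mu\pmod{X\mathfrak M^{\mathfrak c}R}.\tag{3}$$

*(a) For $\sigma\ne1$ we have $\iota(\sigma)=v_L(\mu(\sigma))+b$.*

*(b) The functions $1,\mu,\dots,\mu^{q-1}$ form an $L$-basis of $A$. The operators $\partial_s$ defined by $\tilde y=\sum_{s<q}(\partial_sy)\mu^s$ lie in $K[G]$, and*
$$\partial_sX^j\equiv\binom js X^{j-s}\pmod{X^{j-s}\mathfrak M^{\mathfrak c}}\qquad(0\le j,s<q).\tag{4}$$

*(c) If all lower ramification numbers are congruent to $b$ modulo $q$, then $L/K$ has a Galois scaffold of precision $\mathfrak c$.*

*Proof.* The numbers $v_L(X^j)$, $0\le j<q$, are distinct modulo $q$. So each $y\in L^\times$ equals $\sum y_jX^j$ with $y_j\in K$ and $y_jX^j/y\in\mathcal O_L$. Then
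$$\tilde y/y=\sum_j (y_jX^j/y)(\tilde X/X)^j.$$
Hence $R$ is spanned over $\mathcal O_L$ by the $(\tilde X/X-1)^j$ with $j<q$. By (3) and Nakayama's lemma, it is also spanned by the $(\mu/X)^j$ with $j<q$. Since $\tilde X$ takes $q$ distinct values, $R$ spans $A$ over $L$. Thus the $(\mu/X)^j$ form a basis of both $R$ and $A$.

(a) Write $\tilde X/X-1=\mu/X+\sum_j c_j(\mu/X)^j$ with $c_j\in\mathfrak M$. Evaluating at $1$ gives $c_0=0$. Therefore $v_L(\sigma X/X-1)=v_L(\mu(\sigma)/X)$. The left side equals $\iota(\sigma)$, because $X$ is a unit times $\pi_L^{-b}$ and $p\nmid b$.

(b) The invertible matrix $(\mu(\sigma)^s)$ has entries in $K$, and hence so does its inverse. This shows that $\partial_s\in K[G]$. Since $R$ is a ring, (3) gives
$$\tilde X^j\equiv(X+\mu)^j\pmod{X^j\mathfrak M^{\mathfrak c}R}.$$
Comparing coefficients of $\mu^s$ gives (4).

(c) Here $t\equiv-b\,\mathfrak a(t)\pmod q$. Let $\lambda_t$ be $X^{\mathfrak a(t)}$ times the power of $\pi$ that makes $v_L(\lambda_t)=t$. Put
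$$\Psi_i=\pi^{(b_i-b)/p^i}\,\partial_{p^{N-i}}.$$
Then $\Psi_i1=0$. Write $j=\mathfrak a(t)$, $s=p^{N-i}$ and $t'=t+sb_i$. By (4), $\Psi_i\lambda_t\equiv\binom js y\pmod{y\mathfrak M^{\mathfrak c}}$, where $y$ is $X^{j-s}$ times a power of $\pi$ and $v_L(y)=t'$.

By Lucas, $\binom js\equiv j_{(N-i)}\pmod p$. If this digit is nonzero, then $\binom js$ is a unit, $j\ge s$, and $y=\lambda_{t'}$. Otherwise $\binom js\in p\mathcal O_L\subset\mathfrak M^{\mathfrak c}$. ∎

## 3. The generator

We now assume the hypotheses of Theorem 1 and put $\beta=b_N/q$.

### Numerical preliminaries

The $u_i$ are congruent modulo $p^{N-1}$, so $b_i\equiv u_1\pmod q$ for all $i$.

The recursion for the $b_i$ gives $b_{2n}\le p^{2n-1}u_{2n}$, and hence $u_N\ge p\beta+(1-1/p)u_{2n}$. Hypothesis (H2) says that $\beta>m$ and $e>u_N-\beta$. Since $p\ge3$, it follows that
$$e>(p-1)m+(1-1/p)u_{2n}\ge(1-1/p)(u_n+2u_{2n})\ge u_n+u_{2n}.$$
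If $\theta=1$, then (H3) also gives
$$e>(1-1/p)(u_N+u_1)>(1-1/p)(p+2-1/p)u_1>pu_1.$$
In summary,
$$u_N>p\beta>pm>u_{2n},\qquad e>pm.\tag{5}$$

For $i\le j$ we now have $0\le u_j-u_i\le b_j-b_i\le q(u_j-u_i)$. Consequently, for all $i$,
$$b_i\ge u_i,\qquad e-u_i+b_i/q\ \ge\ e-u_N+\beta\ \ge\ \mathfrak c/q>0.\tag{6}$$

By (1), $v(\alpha_i)=-u_i/p$ for $i<N$. Thus $v(E(\alpha))\ge-pm>-u_N$, and so $v(\alpha_N)=-u_N/p$ as well.

### Moore determinants

Call a sequence $x_1,\dots,x_k$ in $K^\times$ *reduced* if $v(x_1)\ge\dots\ge v(x_k)$ and the members of any given valuation have $\mathbb F_p$-independent leading terms. The sequence $\omega_1,\dots,\omega_N$ is reduced, by (H1), (2) and $u_N>u_{2n}$.

Put $\Delta(x_1,\dots,x_k)=\det(x_i^{p^{j-1}})$. A *one-unit* is an element of $1+\pi\mathcal O_K$.

**Lemma 4.** *For a reduced sequence, $\Delta(x)$ has valuation $d=\sum p^{i-1}v(x_i)$, and every term of its Leibniz expansion has valuation at least $d$. Consequently, multiplying the entries by one-units does not change the valuation of the determinant, and $\Delta(x_1^p,\dots,x_k^p)/\Delta(x)^p$ is a one-unit.*

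*Proof.* Moore's identity [Go, §1.3] is the polynomial congruence
$$\Delta(x)\equiv\prod_{i=1}^k\ \prod_{0\le n_1,\dots,n_{i-1}<p}\Big(x_i+\sum_{j<i}n_jx_j\Big)\pmod{p\,\mathbb Z[x]}.$$
For a reduced sequence, the product has valuation $d$. Every monomial on either side has valuation at least $d$, because the $v(x_i)$ are nonincreasing. So the two sides differ by an element of valuation greater than $d$. The last assertion follows from (2). ∎

Let $T=\{\zeta\in K:\zeta^p=\zeta\}$, the set of Teichmüller representatives of $\mathbb F_p$. Write $\omega^{p^k}$ for the column $(\omega_i^{p^k})_i$. Define $t_1,\dots,t_N\in K$ by the identity of linear forms
$$\sum_it_iy_i=\frac{\det[\,\omega,\omega^p,\dots,\omega^{p^{N-2}},y\,]}{\Delta(\omega_1,\dots,\omega_{N-1})}.$$
Then
$$t_N=1,\qquad \sum_it_i\omega_i^{p^k}=0\quad(0\le k\le N-2).\tag{7}$$

**Lemma 5.**

*(a) $v(t_i)=b_i/q-\beta$.*

*(b) If $\zeta\in T^N$ has first nonzero coordinate $\zeta_j$, then $v(\sum t_i\zeta_i)=v(t_j)$.*

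*(c) $v(\sum t_i^qa_i)=-b_N$.*

*Proof.* (a) Up to sign, the numerator of $t_i$ is the Moore determinant of the $\omega$'s with $\omega_i$ omitted. By Lemma 4,
$$v(t_{i+1})-v(t_i)=p^{i-1}\big(v(\omega_i)-v(\omega_{i+1})\big)=(b_{i+1}-b_i)/q.$$
Now use $t_N=1$.

(b) We may assume $\zeta_j=1$. In the determinant with $y=\zeta$, subtract $\zeta_i$ times row $j$ from row $i$ for each $i>j$, and expand along the last column. The elements $x_i=\omega_i-\zeta_i\omega_j$, for $i\ne j$, form a reduced sequence with $v(x_i)=v(\omega_i)$. By (2), the entries of the remaining minor are the $x_i^{p^k}$ up to one-units. Apply Lemma 4.

(c) Expand $\Delta(\omega_1,\dots,\omega_N)$ along its first column. By Lemma 4, the $i$th term is $t_i^p\omega_i$ times a one-unit times a factor independent of $i$. Also, no term has smaller valuation than the sum. Hence $v(\sum t_i^p\omega_i)=\min v(t_i^p\omega_i)$. Raise to the power $p^{N-1}$ using (2), and multiply by $\kappa$. By (a), (6) and $b_1=u_1$, we get
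$$v\Big(\sum t_i^qa_i\Big)=\min_i v(t_i^qa_i)=\min_i(b_i-u_i)-b_N=-b_N.\qquad∎$$

**Lemma 6.** *The element $X=\sum t_i\alpha_i$ has valuation $-\beta$. Hence $L/K$ is totally ramified of degree $q$.*

*Proof.* Put $X_k=\sum_i t_i^{p^k}\alpha_i$ and $Z_k=\sum_i t_i^{p^k}a_i$. Fix $1\le k\le N$, and work modulo elements of valuation greater than $-p^k\beta$. By (5), $E(\alpha)\equiv0$. By (6),
$$v(p\,t_i^{p^k}a_i)=e-u_i+p^kb_i/q-p^k\beta>-p^k\beta.$$
So (2), combined with (1) and (7), gives
$$X_{k-1}^p\equiv\sum_it_i^{p^k}\alpha_i^p\equiv X_k+Z_k,$$
$$Z_k\equiv\kappa\Big(\sum_it_i\omega_i^{p^{N-1-k}}\Big)^{p^k}=0\qquad\text{if }k<N.$$

For $k=N$ we have $v(Z_N)=-b_N$, while $v(X_N)\ge\min_i(b_i-u_i/p)-b_N>-b_N$. Thus $v(X_{N-1})=-p^{N-1}\beta$. For $k<N$ we have $X_{k-1}^p\equiv X_k$. Descending induction gives $v(X_0)=-\beta$.

Since $p\nmid b_N$, the ramification index of $L/K$ is at least $q$. By (1), the degree is at most $q$. ∎

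## 4. The automorphisms

Let $A$ be the ring of functions $T^N\to L$. We will shortly identify $T^N$ with $G$, so this agrees with §2. The coordinate functions $z_i$ satisfy $z_i^p=z_i$. Each $f\in A$ is uniquely $\sum f_kz^k$, with $k\in\{0,\dots,p-1\}^N$ and $f_k\in L$. Define
$$v(f)=\min_k v(f_k),\qquad w(f)=\min_k v(f_k\alpha_1^{k_1}\cdots\alpha_N^{k_N}).$$
Thus $w$ gives $z_i$ the weight $v(\alpha_i)<0$. In particular $w\le v$, and replacing $z_i^p$ by $z_i$ can only raise the weight of a monomial.

It follows that both $\nu=v$ and $\nu=w$ are ultrametric and satisfy $\nu(fg)\ge\nu(f)+\nu(g)$. So (2) holds for both. Put
$$I(\rho)=\{f\in A:v(f)>0,\ w(f)\ge\rho\}.$$
This additive group is complete for $v$.

**Lemma 7.** *Let $x,a\in A$, and suppose $\rho\ge w(x)>-e/(p-1)$. If $\wp(x)-a\in I(\rho)$, then $\wp(y)=a$ has a solution $y\in x+I(\rho)$.*

*Proof.* Write $I=I(\rho)$, and let $f\in I$. Then $\sum f_k^pz^k\in I$, because $v(f_k)>0$. By (2), this sum differs from $f^p$ by an element with $v>0$ and $w\ge e+p\rho\ge\rho$. Hence $f^p\in I$.

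For $y\in x+I$, the binomial theorem gives
$$(y+f)^p-y^p=f^p+gf,\qquad v(g)\ge w(g)\ge e+(p-1)w(x)>0.$$
This difference lies in $I$, and has larger $v$ than $f$ if $f\neq0$. Since $v$ is discrete, $y\mapsto y^p-a$ is a contraction of $x+I$ into itself. Take its fixed point. ∎

### Solving the equations in $A$

Put
$$h=\sum_{i=1}^n\alpha_iz_{n+i}+\theta D(\alpha_1,z_1),\qquad\text{so that}\quad w(h)\ge-m,\quad v(h)\ge-m_0.$$
Our approximate solutions $x_i$ and error bounds $\rho_i$ are
$$x_i=\alpha_i+z_i,\qquad \rho_i=e-u_i>0\qquad(i<N),$$
$$x_N=\alpha_N+z_N+h,\qquad\rho_N=\min\{-m,\ e-u_N\}=\mathfrak c/q-\beta.$$
By (5), (H2) and (H3), we have $\rho_i>w(x_i)=-u_i/p>-e/(p-1)$ for every $i$.

For $i<N$ we have $\wp(x_i)-a_i=-pD(\alpha_i,z_i)\in I(\rho_i)$. Lemma 7 gives $\tilde\alpha_i\in x_i+I(\rho_i)$ with $\wp(\tilde\alpha_i)=a_i$.

For the last equation we use the fact that
$$D(x,y)+D(x+y,z)=\frac{x^p+y^p+z^p-(x+y+z)^p}{p}\quad\text{is symmetric in }x,y,z.\tag{8}$$
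Modulo elements with $w>0$, we have
$$\begin{aligned}
\wp(h)&\equiv\sum_{i=1}^n a_iz_{n+i}+\theta\big(D(\alpha_1+a_1,z_1)-D(\alpha_1,z_1)\big)\\
&=E(x)-E(\alpha)\\
&\equiv E(\tilde\alpha)-E(\alpha).
\end{aligned}$$
The first line follows from (2), using $\alpha_i^p=\alpha_i+a_i$ and $e>pm$. The second line is (8). For the third, $w(a_i(\tilde\alpha_{n+i}-x_{n+i}))\ge e-u_n-u_{2n}>0$. When $\theta=1$, we also have
$$w\big(D(\tilde\alpha_1,a_1)-D(x_1,a_1)\big)\ge\rho_1-(p-1)u_1=e-pu_1>0.$$

Elements with $w>0$ lie in $I(\rho_N)$. Therefore
$$\wp(x_N)-a_N-E(\tilde\alpha)\equiv x_N^p-\alpha_N^p-z_N^p-h^p\pmod{I(\rho_N)}.$$
The right side is an integral combination of terms $p\,\alpha_N^jz_N^kh^l$ with $j+k+l=p$ and $j<p$. Since $m_0\le m<u_N/p$, each such term has
$$w\ge e-u_N,\qquad v\ge e-(1-1/p)u_N-m_0>0,$$
the last inequality being (H3). So the right side lies in $I(\rho_N)$. Lemma 7 gives $\tilde\alpha_N\in x_N+I(\rho_N)$ with $\wp(\tilde\alpha_N)=a_N+E(\tilde\alpha)$.

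We have now solved (1) in $A$. Since $w(h)\ge\rho_N$, the solution satisfies
$$w(\tilde\alpha_i-\alpha_i-z_i)\ge\rho_i>v(\alpha_i)\qquad(1\le i\le N).\tag{9}$$

### The Galois group

Since $[L:K]=q$, the equations (1) are a presentation of the $K$-algebra $L$. So each $\zeta\in T^N$ defines an automorphism $\sigma_\zeta:\alpha_i\mapsto\tilde\alpha_i(\zeta)$. Modulo $\mathfrak M$ it satisfies
$$\sigma_\zeta\alpha_i\equiv\alpha_i+\zeta_i\quad(i<N),\qquad\sigma_\zeta\alpha_N\equiv\alpha_N+\zeta_N+h(\zeta).\tag{10}$$
These congruences determine $\zeta$, because $h$ does not involve $z_N$. Hence $L/K$ is Galois, $\zeta\mapsto\sigma_\zeta$ is a bijection $T^N\to G$, and $\sigma_0=1$. Under this bijection, $\tilde\alpha_i$ has the meaning given in §2.

To find the group law, regard $h$ as a polynomial. For $\zeta,\eta\in T^N$, (8) and (9) give
$$h(\zeta)+\sigma_\zeta(h(\eta))\equiv h(\zeta+\eta)+\sum_{i=1}^n\zeta_i\eta_{n+i}+\theta D(\zeta_1,\eta_1)\pmod{\mathfrak M}.$$
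Here, when $\theta=1$, replacing $\sigma_\zeta\alpha_1$ by $\alpha_1+\zeta_1$ inside $D$ causes an error of valuation at least $\rho_1-u_1>0$.

Each $\zeta_i+\eta_i$ is congruent modulo $p$ to an element of $T$, and $v(ph)>0$. Identifying $T$ with $\mathbb F_p$, we conclude from (10) that $\sigma_\zeta\sigma_\eta=\sigma_\xi$, where
$$\xi_i=\zeta_i+\eta_i\quad(i<N),\qquad \xi_N=\zeta_N+\eta_N+\sum_{i=1}^n\zeta_i\eta_{n+i}+\theta D(\zeta_1,\eta_1).$$
The unit vectors generate this group and satisfy the relations of $\Gamma_\theta$. For the relation $g_1^p=g_N^\theta$, use
$$\sum_{k=0}^{p-1}D(k,1)=1-p^{p-1}\equiv1\pmod p.$$
Both groups have order $q$, so $G\cong\Gamma_\theta$.

## 5. End of the proof of Theorem 1

The ring $S=\{f\in A:w(f)\ge0\}$ is spanned over $\mathcal O_L$ by finitely many monomials in the $z_i/\alpha_i$. By (9),
$$\tilde\alpha_i/\alpha_i-1\equiv z_i/\alpha_i\pmod{\mathfrak MS}.$$
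By Nakayama's lemma, $S$ is spanned by monomials in the $\tilde\alpha_i/\alpha_i-1$. Hence $S\subset R$.

Take $X=\sum t_i\alpha_i$ and $\mu=\sum t_iz_i$. The function $\mu$ has values in $K$ and vanishes at the identity. By (9), Lemma 5(a) and (6),
$$w(\tilde X-X-\mu)\ge\min_i\big(v(t_i)+\rho_i\big)\ge\mathfrak c/q-\beta.$$
Since $v(X)=-\beta$ and $S\subset R$, this proves (3). Also $\mathfrak c\le q(e-u_N+\beta)\le v_L(p)$. So Proposition 3 applies with $b=b_N$.

If $\zeta_j$ is the first nonzero coordinate of $\zeta$, then Proposition 3(a) and Lemma 5 give
$$\iota(\sigma_\zeta)=q\,v(t_j)+b_N=b_j.$$
There are $(p-1)p^{N-j}$ such $\zeta$. Thus the lower ramification numbers, with multiplicity, are $b_1,\dots,b_N$. The recursion defining them shows that the upper ones are $u_1,\dots,u_N$. All the $b_i$ are congruent modulo $q$, so Proposition 3(c) gives a scaffold of precision $\mathfrak c$. ∎

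## 6. Proof of Theorem 2

Multiplying $X$ and $\mu$ by the same power of $\pi$ preserves (3). So we may assume $v_L(X)=-r$. Write $\langle x\rangle$ for the least nonnegative residue of $x$ modulo $q$.

**(a)** Put
$$\lambda=\pi^rX^{q-1}\in\mathcal O_L,\qquad \Phi_s=\pi^{-\lfloor r(s+1)/q\rfloor}\partial_s\quad(0\le s<q).$$
Since $\binom{q-1}s$ is a unit, (4) gives $v_L(\Phi_s\lambda)=\langle r(s+1)\rangle$. So the $\Phi_s\lambda$ form an $\mathcal O_K$-basis of $\mathcal O_L$. It suffices to show that each $\Phi_s$ lies in $\mathfrak A$. Then the $\Phi_s$ form a basis of $\mathfrak A$, and $\mathcal O_L$ is free on $\lambda$.

For $0\le j<q$, let $y_j$ be $X^{q-1-j}$ times the power of $\pi$ that makes $v_L(y_j)=\langle r(j+1)\rangle$. The $y_j$ also form a basis of $\mathcal O_L$. Put $x=\langle r(s+1)\rangle$ and $x'=\langle r(j+1)\rangle$. By (4),
$$v_L(\Phi_sy_j)\ge x+x'-r.$$
If $p\mid\binom{q-1-j}{s}$, this bound improves by $\mathfrak c\ge r$, and so $\Phi_sy_j\in\mathcal O_L$.

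Otherwise $s$ and $j$ add without carries in base $p$, by Lucas. We show that $x+x'\ge r$, and for this we may assume $x,x'<r$. Write $p^k-1=rd$. Multiplying $r(s+1)\equiv x\pmod{p^k}$ by $d$ shows that the least residue of $s$ modulo $p^k$ is $d(r-x)$. Likewise that of $j$ is $d(r-x')$. As there are no carries,
$$d(r-x)+d(r-x')\le p^k-1=dr.$$
This says that $x+x'\ge r$.

**(b)** Part (a) applies with $k=N$, and $\mathfrak A$ has basis $\Phi_s=\pi^{-s}\partial_s$. Under the pairing of $K[G]$ with the functions $G\to K$, this basis is dual to $(\pi\mu)^s$, $0\le s<q$. So $\mathfrak A$ is the dual lattice of
$$H=\bigoplus_{s<q}\mathcal O_K(\pi\mu)^s.$$

The element $\varpi=\pi X$ is a uniformizer of $L$, and $\pi\mu\in\varpi R$. Thus $\pi\mu$ takes values in $\mathcal O_K$, and it satisfies a monic polynomial of degree $q$ over $\mathcal O_K$. Hence $H$ is a ring containing $1$. Dually, the comultiplication maps $\mathfrak A$ into $\mathfrak A\otimes\mathfrak A$, and the counit maps $\mathfrak A$ into $\mathcal O_K$. The antipode $\sigma\mapsto\sigma^{q-1}$ is an iterated comultiplication followed by multiplication, so it preserves $\mathfrak A$. Therefore $\mathfrak A$ is a Hopf order.

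Finally, suppose $\mathfrak c\ge2q-1$. Then (4) gives
$$\Phi_s\varpi^j\equiv\binom js\varpi^{j-s}\pmod{\pi\mathcal O_L}\qquad(0\le j,s<q).$$
So the $\Phi_s$ with $s>0$ act by strictly triangular matrices on $\mathcal O_L/\pi\mathcal O_L$, which is a free $\mathfrak A/\pi\mathfrak A$-module. Also $\Phi_0=1$, because $\mu(1)=0$. Hence $\mathfrak A/\pi\mathfrak A$ is local, and so is $\mathfrak A$. It is noncommutative because it contains $G$. ∎
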